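# A short proof of the asymptotic expansion of polyanalytic Bergman kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haimi and Hedenmalm proved that the bianalytic Bergman kernel for the weight $e^{-2mQ}$ has a near-diagonal asymptotic expansion as $m\to\infty$, and deduced a universal scaling limit. We give a short proof. The kernel is *exactly* the projection of an explicit compactly supported function containing a free term. Taylor division chooses this term so that the function is almost polyanalytic. The only substantial result we quote is Hörmander's $\bar\partial$-estimate. The proof works for every order of polyanalyticity and needs no global curvature condition.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a domain, $Q:\Omega\to\mathbb R$ a continuous function, $q\ge1$ an integer and $m\ge1$ a real number. Write $\Delta=\partial\bar\partial$ and
$$\|f\|^2=\int_\Omega|f|^2e^{-2mQ},$$
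where all integrals are taken with respect to Lebesgue measure. Let $H$ be the Hilbert space of smooth functions on $\Omega$ with $\bar\partial^qf=0$ and $\|f\|<\infty$. Let $P$ be the orthogonal projection onto $H$, and let $K=K_{q,m}$ be the reproducing kernel of $H$.

We work near a point of $\Omega$, which we translate to $0$. Let $D=\{|z|<r\}\subset\Omega$, and assume the following.

**(H1)** There are a holomorphic function $\Psi$ on $D^2$ and a constant $c>0$ such that, for $z,w\in D$, we have $\Psi(z,\bar z)=Q(z)$, $\Delta Q(z)\ge c$, and
$$2\operatorname{Re}\Psi(z,\bar w)-Q(z)-Q(w)\le-c|z-w|^2 .$$

**(H2)** The holomorphic function
$$a(z,s,t)=2\,\frac{\partial_z\Psi(z,s)-\partial_z\Psi(z,t)}{s-t}$$
on $D^3$ has no zero with $s=t$ or with $s=\bar z$.

**(H3)** There is a subharmonic function $\check Q\le Q$ on $\Omega$ with $\check Q=Q$ on $D$.

Condition (H3) holds whenever $Q$ is subharmonic. If $Q$ is real-analytic near $0$ and $\Delta Q(0)>0$, then (H1) and (H2) hold for small $r$, because $a(0,0,0)=2\Delta Q(0)$ and
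$$2\operatorname{Re}\Psi(z,\bar w)-Q(z)-Q(w)=-|z-w|^2\big(\Delta Q(0)+O(|z|+|w|)\big).\tag{1}$$

**Theorem 1.** *Assume (H1)–(H3). There are real-analytic functions $b_0,b_1,\dots$ on $D^2$, independent of $m$, with $\bar\partial_z^qb_j=\partial_w^qb_j=0$, such that for every $N\ge1$ and $r'<r$,*
$$\Big|K(z,w)-e^{2m\Psi(z,\bar w)}\sum_{j<N}m^{q-j}b_j(z,w)\Big|\le C\,m^{q-N}e^{mQ(z)+mQ(w)}$$
*for $|z|,|w|\le r'$ and $m\ge1$. The constant $C$ depends only on $q$, $N$, $r'$ and $Q|_D$.*

**Theorem 2.** *Assume (H1)–(H3), and put $z=\xi/\sqrt{2m\Delta Q(0)}$ and $w=\eta/\sqrt{2m\Delta Q(0)}$. As $m\to\infty$, uniformly for $(\xi,\eta)$ in compact subsets of $\mathbb C^2$,*
$$\frac{|K(z,w)|\,e^{-mQ(z)-mQ(w)}}{2m\Delta Q(0)}=\frac1\pi\big|L^{(1)}_{q-1}(|\xi-\eta|^2)\big|\,e^{-|\xi-\eta|^2/2}+O(m^{-1/2}).$$
*Here $L^{(1)}_{q-1}(u)=\sum_{k<q}\binom q{k+1}(-u)^k/k!$ is the Laguerre polynomial. In particular $L^{(1)}_1(u)=2-u$.*

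### Previous results

For $q=1$, expansions of this kind go back to Tian, Catlin and Zelditch [Ti, Ca, Ze]. Berman, Berndtsson and Sjöstrand [BBS] gave a direct proof.

For $q=2$, Theorems 1 and 2 are the main results of Haimi and Hedenmalm [HH, Theorems 9.3 and 5.1]; take $N=k+2$ and $r'=r/3$. Their local conditions (A:i)–(A:iv) imply (H1) and (H2) on the same disc. Indeed, in their notation, $a(z,\bar w,\bar w)=2\partial_z\bar\partial_wQ(z,w)$ and $a(z,\bar z,\bar w)=2\overline{\bar\partial_z\theta(w,z)}$. In place of (H3) they make the stronger assumption
$$Q\in C^4(\Omega),\qquad \Delta Q>0\ \text{ on }\Omega,\qquad \sup_\Omega\frac1{\Delta Q}\,\Delta\log\frac1{\Delta Q}<\infty .\tag{2}$$
Their Theorem 9.3 also assumes that the coefficients extend bianalytically to $D^2$, which they verify for the first three. Their proof [HH, §§4, 6–9] extends the microlocal operator calculus of [BBS].

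The simplest earlier treatment I know is Haimi's [Ha]. He replaces the microlocal calculus by Taylor expansion and repeated integration by parts. He proves the analogue of Theorem 2 for spaces of bianalytic polynomials, and discusses the extension to $q>2$.

### What is new

The main contribution is the proof of Theorem 1, all of which is in Section 2. It is simpler than the earlier arguments in three ways.

1. **An exact identity replaces approximate reproducing kernels.** In [HH] and [Ha], local kernels reproduce a function $u$ up to an error depending on $u$. The corrections to these kernels create further errors, which must be estimated and then transferred to $K$. Here $K(\cdot,w)=PF$ holds exactly, whatever correction is chosen (Lemma 3).
2. **The coefficients come from a one-line recursion.** Recursion (7) involves no integrals and no operator calculus. It covers all $q$ and all orders at once, and polyanalyticity in both variables on all of $D^2$ is immediate.
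3. **One crude estimate suffices.** Lemma 4 is applied once, and it may lose a power of $m$. So no sharp bounds for point evaluations or for $K(z,z)$ are needed.

The proof also gives more. It covers all $q$, and the extension hypothesis becomes a conclusion. Condition (2) is replaced by (H3), a relaxation anticipated in [HH, §9.5]. Section 3 proves Theorem 2 and derives the three explicit coefficients of [HH], including the one stated there without proof. Section 4 contains two by-products, which are not needed for the main results.

Several ingredients are borrowed. A fundamental solution times an exponential is the starting point of [BBS, HH, Ha]. Recursion (7) is the algebraic counterpart of Haimi's integrations by parts. Hörmander's estimate is iterated in [HH], and subharmonic minorants are used as weights in [AHM]. Hedenmalm [He] constructs planar orthogonal polynomials together with a potential, which is the point of view of Lemma 3.

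## 2. Proof of Theorem 1

Fix $w\in D$. Derivatives act on $z$ unless marked otherwise. Put
$$x=z-w,\qquad y=\bar z-\bar w,\qquad \phi=2Q(z)-2\Psi(z,\bar w),\qquad E=\frac{(-x)^{q-1}}{\pi\,(q-1)!\;y}.$$
Since $\partial(1/\pi y)=\delta_w$ and $x\delta_w=0$, we have, in the sense of distributions,
$$(-\partial)^kE=\frac{(-x)^{q-1-k}}{\pi\,(q-1-k)!\;y}\quad(k<q),\qquad(-\partial)^qE=-\delta_w.\tag{3}$$
Also $\phi(w)=0$ and $\partial\phi=ya$, where $a=a(z,\bar z,\bar w)$. Define the operator
$$\nabla=e^{m\phi}(-\partial)\,e^{-m\phi}=mya-\partial,\qquad\text{and write}\qquad\nabla^q=\sum_{i=0}^qm^{q-i}M_i .$$
Then $M_0=(ya)^q$ and $M_q=(-\partial)^q$. Set $M_i=0$ for $i>q$. Because $y$ commutes with $\partial$,
$$M_i=y^{q-i}\times(\text{a differential operator in }\partial\text{ of order}\le i),\qquad 0\le i\le q.\tag{4}$$
The coefficients of the latter operator are polynomials in $a,\partial a,\partial^2a,\dots$.

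### 2.1. An exact formula

**Lemma 3.** *Let $\chi\in C_c^\infty(D)$ equal $1$ near $w$, and let $X\in C^\infty(D)$ be arbitrary. The function*
$$F=e^{2m\Psi(z,\bar w)}\,\nabla^q\big(\chi\,(E+X)\big),\qquad z\ne w,$$
*extends to an element of $C_c^\infty(D)$, and $K(\cdot,w)=PF$.*

*Proof.* By (3) and (4), the distribution $M_iE$ is smooth for $i<q$, while $M_qE=-\delta_w$. So $F$ extends smoothly across $w$, and as distributions
$$(-\partial)^q\big(e^{-m\phi}\chi\,(E+X)\big)=Fe^{-2mQ}-\delta_w .$$
Test this compactly supported identity against $\bar f$, where $f\in H$. The left side gives $0$, because $\partial^q\bar f=0$. Hence $f(w)=\langle f,F\rangle=\langle f,PF\rangle$ for all $f\in H$. ∎

### 2.2. An estimate for $F-PF$

**Lemma 4.** *Let $r'<r$. There are constants $m_0$ and $C$ such that, for all $m\ge m_0$, $F\in C_c^\infty(D)$ and $|z|\le r'$,*
$$|F(z)-PF(z)|\,e^{-mQ(z)}\le Cm\,\sup_D\big(|\bar\partial^qF|\,e^{-mQ}\big).$$

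*Proof.* We use Hörmander's theorem [Hö, Theorem 4.4.2]: if $\varphi$ is subharmonic on $\Omega$ and $\int_\Omega|g|^2e^{-\varphi}<\infty$, then $\bar\partial u=g$ has a solution with
$$\int_\Omega|u|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int_\Omega|g|^2e^{-\varphi}.$$
Since $\log(1+|z|^2)$ is subharmonic, we may apply the theorem $q$ times. This solves $\bar\partial^qu=g$ with the same inequality, the exponent $-2$ being replaced by $-2q$.

Fix a real function $\rho\in C^\infty(\mathbb C)$ equal to $\log|z|^2$ for $|z|\ge r/2$, and take $\varphi=2m\check Q-2q\rho$. This function is subharmonic where $|z|>r/2$, since $\rho$ is harmonic there. It is subharmonic on $D$ for large $m$, since $\Delta Q\ge c$. Now $e^\rho$ is comparable to $1+|z|^2$, and $\check Q\le Q$ with equality on $D$. So for $g=\bar\partial^qF$ we get
$$\|u\|^2\le C\int_\Omega|u|^2e^{-\varphi}(1+|z|^2)^{-2q}\le C\int_D|g|^2e^{-\varphi}\le C'\|g\|^2 .$$
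By ellipticity $F-u$ is smooth, so it lies in $H$. Therefore
$$\|F-PF\|\le\|u\|\le C\|\bar\partial^qF\|.\tag{5}$$

Next, every function $v$ that is smooth on a closed disc $B$ with centre $z$ and radius $\varepsilon$ satisfies
$$|v(z)|\le C_q\Big(\varepsilon^{-1}\|v\|_{L^2(B)}+\varepsilon^q\sup_B|\bar\partial^qv|\Big).\tag{6}$$
To see this, rescale $B$ to the unit disc. Take $E$ with $w=0$, and a cutoff $\chi$ supported inside $B$ and equal to $1$ near $0$. By (3), $(-\bar\partial)^q(\chi\bar E)=h-\delta_0$ with $h$ smooth. Hence $v(0)=\int hv-\int\chi\bar E\,\bar\partial^qv$, which gives (6).

Apply (6) to $v=F-PF$ with $\varepsilon=(r-r')/(2m)$. We have $\bar\partial^qv=\bar\partial^qF$, and $mQ$ varies by $O(1)$ on $B$. The lemma now follows from (5). ∎

### 2.3. Choosing $X$

It remains to choose $X$ so that $\bar\partial^q\nabla^q(E+X)$ is small.

Replace $\bar z$ and $\bar w$ by independent variables $s$ and $t$, so that $y=s-t$. Let $\mathcal R$ be the space of polynomials in $w$ of degree $<q$ whose coefficients are holomorphic on the open set
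$$\{(z,s,t)\in D^3:\ a(z,s,t)\ne0\}.$$
By (H2), substituting $s=\bar z$ and $t=\bar w$ turns an element of $\mathcal R$ into a real-analytic function on $D^2$. Under this substitution, $\partial_z,\partial_s,\partial_w$ become the Wirtinger derivatives $\partial_z,\bar\partial_z,\partial_w$.

The operators $M_i$ preserve $\mathcal R$. From now on $M_iE$ is computed pointwise, so $M_qE=0$, and $M_iE\in\mathcal R$ for all $i$ by (4). For $R\in\mathcal R$, let
$$TR=\sum_{k<q}\frac{y^k}{k!}\,\partial_s^kR\big|_{s=t}$$
be its Taylor polynomial in $s$ at $s=t$. It is well defined by (H2). Both $TR$ and $(TR-R)/(ya)^q$ lie in $\mathcal R$. We can therefore define elements of $\mathcal R$, for $j=0,1,2,\dots$, by
$$\boxed{\;R_j=M_jE+\sum_{i=1}^jM_iX_{j-i},\qquad b_j=TR_j,\qquad X_j=\frac{b_j-R_j}{(ya)^q}.\;}\tag{7}$$
Each $b_j$ is a polynomial of degree $<q$ in $s$ and in $w$. So $\bar\partial_z^qb_j=\partial_w^qb_j=0$ on $D^2$.

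Since $M_0=(ya)^q$, recursion (7) says that
$$b_j=M_jE+\sum_{i=0}^jM_iX_{j-i}.\tag{8}$$
Thus $X=\sum_{j\le N}m^{-j}X_j$ satisfies
$$\nabla^q(E+X)=\sum_{j\le N}m^{q-j}b_j+\sum_{j=N+1}^{N+q}m^{q-j}\Big(M_jE+\sum_{i=j-N}^{j}M_iX_{j-i}\Big).\tag{9}$$
The last sum, and each of its derivatives, is $O(m^{q-N-1})$ uniformly on compact subsets of $D^2$.

### 2.4. Conclusion

Fix $r''$ with $r'<r''<r$, and fix $\chi\in C_c^\infty(D)$ equal to $1$ for $|z|\le r''$. For $|w|\le r'$, form $F$ as in Lemma 3 with the function $X$ just chosen. The factor $e^{2m\Psi(z,\bar w)}$ is holomorphic in $z$, so (H1) gives
$$|\bar\partial^qF(z)|\,e^{-mQ(z)-mQ(w)}\le e^{-cm|z-w|^2}\,\big|\bar\partial^q\nabla^q\big(\chi\,(E+X)\big)\big| .$$
For $|z|<r''$, the right side is $O(m^{q-N-1})$ by (9), because $\bar\partial^qb_j=0$. For $|z|\ge r''$, it is $O(m^qe^{-cm(r''-r')^2})$. Both bounds are uniform in $w$. Lemmas 3 and 4 now give
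$$|K(z,w)-F(z)|\le Cm^{q-N}e^{mQ(z)+mQ(w)},\qquad |z|,|w|\le r',\quad m\ge m_0 .$$
For these $z$ and $w$, (9) shows that
$$F(z)=e^{2m\Psi(z,\bar w)}\Big(\sum_{j<N}m^{q-j}b_j+O(m^{q-N})\Big).$$
Together with (H1), this proves the theorem for $m\ge m_0$.

For $1\le m\le m_0$, (6) bounds the point evaluations on $H$ uniformly for $|z|\le r'$. So $K(z,w)$ is bounded for $|z|,|w|\le r'$, and it suffices to enlarge $C$. ∎

## 3. The coefficients

### 3.1. Proof of Theorem 2

The function $E$ contains the factor $x^{q-1}$. By (4), $M_i$ lowers the power of $x$ by at most $i$. Both $T$ and division by $(ya)^q$ commute with multiplication by $x$. By induction in (7), $X_j$ is divisible by $x^{q-1-j}$ for $j<q$.

Fix $j<q$ and put $k=q-1-j$. By (4), every term $M_iX_{j-i}$ in (8) is divisible by $x^ky^{k+1}$. In $M_jE$, the terms in which some derivative falls on $a$ are divisible by $x^{k+1}y^k$. The remaining terms add up to $\binom qj(ya)^{q-j}(-\partial)^jE$. So, by (3),
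$$b_j=\frac a\pi\binom q{k+1}\frac{(-a|z-w|^2)^k}{k!}+O(|z-w|^{2k+1}).$$
In the scaling of Theorem 2, $a=2\Delta Q(0)+O(m^{-1/2})$ and $2m\Delta Q(0)|z-w|^2=|\xi-\eta|^2$. Hence
$$\sum_{j<q}m^{q-j}b_j=\frac{2m\Delta Q(0)}\pi\,L^{(1)}_{q-1}(|\xi-\eta|^2)+O(m^{1/2}).$$
By (1),
$$\big|e^{2m\Psi(z,\bar w)}\big|\,e^{-mQ(z)-mQ(w)}=e^{-|\xi-\eta|^2/2}+O(m^{-1/2}).$$
Theorem 1 with $N=q$ finishes the proof. ∎

### 3.2. Uniqueness

The coefficients in Theorem 1 are unique. Let $d_j$ be the differences between two sequences of coefficients, and put $z=w+\xi m^{-1/2}$. Then $\sum_{j<N}m^{-j}d_j(z,w)=O(m^{-N})$ for every $N$. The coefficient of $m^{-n/2}$ is the sum over $j$ of the Taylor terms of $d_j(\cdot,w)$ of degree $n-2j$, evaluated at $\xi$. These terms have different degrees, so each vanishes. By real-analyticity, $d_j=0$.

For $q=2$, it follows that our coefficients are those produced by the algorithm of [HH]. After conjugating and exchanging $z$ and $w$, the relation that defines their coefficients [HH, §7.7] is (8), with some smooth functions $X_j$. Section 2.4 uses only (8), smoothness and $\bar\partial^qb_j=0$. Since $K$ is Hermitian, it applies to their coefficients as well, and uniqueness identifies them with ours.

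### 3.3. The first three coefficients for $q=2$

Put $\lambda=\partial_z\partial_t\Psi(z,t)$ and $\ell=\log\lambda$. A subscript $ij$ denotes $\partial_z^i\partial_t^j$. With $t=\bar w$, $x=z-w$ and $y=\bar z-\bar w$, we claim that
$$\begin{aligned}
\pi b_0&=-4\lambda^2xy,\\
\pi b_1&=4\lambda+2x\lambda_{10}-2y\lambda_{01}-xy\,(3\lambda_{11}-2\lambda_{10}\lambda_{01}/\lambda),\\
\pi b_2&=2\ell_{11}+x\ell_{21}-y\ell_{12}-xy\,\Theta,
\end{aligned}$$
where
$$\Theta=\tfrac23\ell_{22}-\tfrac16\big(\ell_{11}^2+\ell_{01}\ell_{21}+\ell_{10}\ell_{12}-\ell_{10}\ell_{01}\ell_{11}\big)+\tfrac1{12}(2\ell_{20}-\ell_{10}^2)(2\ell_{02}-\ell_{01}^2).$$
These are the formulas of [HH, §7.9]. Expanding $\Theta$ in derivatives of $\lambda$ gives $-\pi\Xi_2$ in their notation.

To derive them, let a prime denote $\partial_z$. Put $\mu=2\lambda$, $\alpha=\ell_{01}/2$ and $\sigma=(2\ell_{02}-\ell_{01}^2)/12$. Taylor's formula in $s$ gives
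$$p:=ya=\mu y\big(1+\alpha y+(\alpha^2+\sigma)y^2+O(y^3)\big).$$
The operators are $M_0=p^2$, $M_1=-2p\,\partial-p'$ and $M_2=\partial^2$. We run (7) three times.

First, $\pi R_0=-xya^2$. This gives $b_0$, and
$$Y:=\pi(E+X_0)=\pi b_0/p^2=-x/y+2\alpha x-(\alpha^2-2\sigma)xy+O(y^2).$$
Second, with $V=2\sigma+x(3\sigma'+\ell'\sigma)$,
$$\pi R_1=-2pY'-p'Y=2\mu+\mu'x-y\big(2\mu\alpha+x(3\mu\alpha'+\mu'\alpha)\big)-\mu Vy^2+O(y^3).$$
This gives $b_1$, and $\pi X_1=V/\mu+O(y)$.

Third, $\pi R_2=Y''-y(2V'-\ell'V)+O(y^2)$, so
$$\pi b_2=4\alpha'+2x\alpha''-y(2\alpha^2+6\sigma)'-xy\big[(\alpha^2+4\sigma)''-\ell'\sigma'+(2\ell''-\ell'^2)\sigma\big].$$
Substituting $\alpha$ and $\sigma$ gives the stated formula.

## 4. Two by-products

### 4.1. An exponentially small remainder

For $q=1$ the next statement is known in every dimension [RSV, De]; see also [HX, DHS]. I do not know a reference for $q\ge2$.

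**Theorem 5.** *Assume (H1)–(H3). There are $r',\delta,\gamma,C>0$ such that, for $|z|,|w|\le r'$ and large $m$,*
$$\Big|K(z,w)-e^{2m\Psi(z,\bar w)}\sum_{j\le\delta m}m^{q-j}b_j(z,w)\Big|\le Ce^{-\gamma m}e^{mQ(z)+mQ(w)}.$$

*Proof.* We use the standard method of shrinking discs. Decrease $r$ so that $a$ is holomorphic and zero-free near $\overline D^3$. Given $N$, put $n=N+q$. For $0\le j\le n$, let $|R|_j$ be the supremum of $|R|$ over the set
$$|z|\le r\Big(1-\frac j{4n}\Big),\qquad|s|\le r,\qquad|t|,|w|\le r/2 .$$
All constants below are independent of $N$, $j$ and $m$.

Cauchy's estimates in $z$ give $|M_iR|_j\le Cn^i|R|_{j-i}$ for $1\le i\le j$. On the circle $|s|=r$ we have $|y|\ge r/2$. So Cauchy's estimates and the maximum principle in $s$ give $|X_j|_j\le C|R_j|_j$. Therefore, for some $C_0\ge1$,
$$|X_j|_j\le C_0\Big(1+\sum_{i=1}^{\min(j,q)}n^i\,|X_{j-i}|_{j-i}\Big).$$
By induction, $|X_j|_j\le A^{j+1}n^j$ with $A=(q+1)C_0$.

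Take $\delta=1/(3A)$ and $N=\lfloor\delta m\rfloor$. Then $An/m\le e^{-1}$ for large $m$. On $|z|\le3r/4$, $|s|\le r$, the function $X=\sum_{j\le N}m^{-j}X_j$ is therefore bounded uniformly in $m$, and the last sum in (9) is $O(m^qe^{-\delta m})$. By Cauchy's estimates, the same bounds hold on $|z|,|s|\le r/2$ for derivatives in $z$ and $s$ of any fixed order.

Now repeat Section 2.4 with $r'=r/4$, $r''=r/3$ and $\chi$ supported in $|z|<r/2$. Every error term is exponentially small. ∎

### 4.2. Polynomial spaces

Suppose that $\Omega=\mathbb C$ and that (H1)–(H3) hold with $\check Q\le\log|z|+O(1)$ at infinity. Fix $\nu\ge0$, and let $n\ge m-\nu$ be an integer. Then Theorems 1, 2 and 5 also hold for the reproducing kernel of
$$H_n=H\cap\operatorname{span}\{\bar z^iz^j:\ 0\le i<q,\ 0\le j<n\}.$$
This contains the bulk universality theorem of [Ha], and extends it to all $q$ and all orders.

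Indeed, Lemma 3 holds for any closed subspace of $H$. In Lemma 4, take $\varphi=2m\check Q-(2q+\nu)\rho$. The bound on $\|u\|$ persists, and $f=F-u$ now also satisfies
$$\int_{\mathbb C}|f|^2(1+|z|^2)^{\nu-m}<\infty .$$
By (6) with $\varepsilon=|z|/2$, we get $f(z)=O(|z|^{m-\nu-1})$ at infinity. By Liouville's theorem for polyanalytic functions, $f$ is a polynomial in $z,\bar z$ of total degree at most $m-\nu-1<n$. So $f\in H_n$, and (5) holds for the projection onto $H_n$. The rest of the proof is unchanged.
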